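\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\Ko}{K^\circ}
\newcommand{\Kt}{\widetilde K}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\ac}{\overline{\rm ac}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Count}{\mathrm{Count}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\NN}{\mathbf N}
\newcommand{\FF}{\mathbf F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
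\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[Cell decomposition with entire functions]{Analytic cell decomposition and integration with entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C10, 32P05; Secondary 11S80, 14E18, 37P20}

\begin{abstract}
We extend the analytic cell decomposition of Cluckers, Lipshitz and Robinson, and the rationality of the associated integrals, beyond restricted power series. We construct one transcendental entire series over $\ZZ[[t]]$ which can be added, on the whole line, to the subanalytic structure of every $p$-adic field, in such a way that cell decomposition and rationality persist. For $p$-adic fields this answers a question of Cluckers and Loeser. Over each such field, the infimum of the orders of growth of functions with this property is exactly $1$. We also show that the motivic formula, uniform in $p$, extends to a transcendental meromorphic function on the line, but to no transcendental entire function.
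\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Cluckers, Lipshitz and Robinson \cite{CLR} proved a cell decomposition for Henselian fields with analytic structure, and deduced that analytic integrals are rational. Every analytic function in their language is cut off outside a polydisc. In this paper we obtain both results for languages containing a transcendental entire function, taken on the whole field, and we determine several limits of such an extension.

The functions are constructed in Section~\ref{sec:entire}. Each one parameterizes the orbits which leave a repelling fixed point of a map $P$. We choose $P$ so that all these orbits, as far as points of the ground field are concerned, fall into one attracting fixed point. The function is then described near infinity by restricted analytic functions and a cross section. Sections~\ref{sec:qe} and~\ref{sec:cd} contain quantifier elimination and cell decomposition in the resulting language. Integrals are treated in Section~\ref{sec:int}.

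\subsection{}
Rationality for $p$-adic subanalytic sets is due to Denef and van den Dries \cite{DvdD}, and their cell decomposition to Cluckers \cite{C}. The results of \cite{CLR} are uniform in $p$. They have since been extended to general Weierstrass systems \cite{CL}, and absorbed into the framework of Hensel minimality \cite{CHR}; see \cite{Csurvey} for a recent survey. The analytic functions in these works all have bounded domains. Cluckers and Loeser \cite[\S 7.3]{CLo} posed the problem of finding an expansion of a Henselian field by a nontrivial entire function which keeps cell decomposition in the sense of $b$-minimality, in analogy with the real exponential. We know of no earlier example.

Several of our tools are not new. Cross sections go back to Ax and Kochen \cite{AK}. They have been combined with analytic functions by Mariaule \cite{Mar} over $\QQ_p$, and by Bhardwaj and van den Dries \cite{BvdD}. Section~\ref{sec:qe} is a variant of this work, in the spirit of \cite{vdD}; we prove it in the form we need. The linearizations in Section~\ref{sec:entire} are those of Poincar\'e and Koenigs, and our lower bound for the growth is an argument of P\'olya's type. Entire functions bounded on $\QQ_p$ are known, see \cite{Bal}. Over the reals, Miller and Speissegger \cite{MS} study related expansions by canonical products. What is new here is that entire functions can be made definable in this way, and how slowly they can grow.

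\subsection{}
We now state the results. Let $\cA$ be the class of finite extensions of the fields $\QQ_p$, and $\cB$ the class of fields $\FF_q((t))$. Each field $K$ comes with a uniformizer $\pi_K$. We write $\Ko$ for its valuation ring, $\Kt$ for its residue field and $q=q_K$ for $\sharp\Kt$, and we normalize $|\pi_K|=q^{-1}$. A series $f$ over $\ZZ[[t]]$ gives a series $f_K$ by $t\mapsto\pi_K$.

A series $f=\sum a_ix^i$ is \emph{entire} if $\ord(a_i)/i\to\infty$; over $\ZZ[[t]]$ we use the $t$-adic order. It is \emph{transcendental} if it is not a polynomial. Put
\[
L_f(n):=\max_i\,(ni-\ord a_i).
\]
Thus $q^{L_f(n)}$ is the maximum of $|f|$ on the disc of radius $q^n$ over an algebraic closure of $K$. The \emph{order} of $f$ is $\limsup_n \log L_f(n)/(n\log q)$.

For $K\in\cA$, let $\cL_K$ be the Denef-Pas language together with all restricted power series over $\Ko$. Let $\cL_K(f)$ have one more symbol, for $f:K\to K$. We consider the integrals
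\begin{equation}\label{eq:int}
a_K(s)=\int_W|f_1(x)|^s|f_2(x)||dx|,\qquad s\geq0,
\end{equation}
where $W\subset(\Ko)^n$ and $f_1,f_2:W\to\Ko$ are definable, and $|0|^s:=0$. Call $f$ \emph{admissible} if, for $\cL_K(f)$,
\begin{itemize}
\item[(a)] definable sets admit cell decompositions preparing any given definable map to the auxiliary sorts (Definition~\ref{def:cell}),
\item[(b)] the definable subsets of the powers of the value group are Presburger sets,
\item[(c)] every integral (\ref{eq:int}) is a rational function of $q^{-s}$.
\end{itemize}

For the uniform statements, put
\[
\cM:=\QQ\Big[T^{\pm1},{\rm Var}_\ZZ,\frac1{\mathbf A^1_\ZZ},\Big\{\frac1{1-\mathbf A_\ZZ^bT^a}\Big\}_{a\geq0,\,b<0}\Big],
\]
and let $\Count_{\Kt}$ count $\Kt$-points and send $T$ to $q^{-s}$. Say that a language has \emph{motivic integrals} if, for all formulas defining $W,f_1,f_2$, there are $X\in\cM$ and $N$ such that $a_K(s)=\Count_{\Kt}(X)$ for all $K\in\cA\cup\cB$ of residue characteristic $>N$. Theorem 7.2(i) of \cite{CLR} says that the Denef-Pas language $\cL_\ZZ$ with all restricted series over $\ZZ[[t]]$ has motivic integrals. (We use the numbering of the arXiv version.)

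\begin{thm}\label{thm:main}\leavevmode
\begin{itemize}
\item[(i)] There is an entire series $E\in\ZZ[[t]][[x]]$ such that $E_K$ is transcendental and admissible for every $K\in\cA$.
\item[(ii)] For every $K\in\cA$, the infimum of the orders of the admissible transcendental entire functions on $K$ is equal to $1$.
\item[(iii)] There is a transcendental meromorphic function $F$ on the affine line over $\QQ((t))$, with Taylor series over $\ZZ[[t]]$ and no poles in any $K\in\cA\cup\cB$, such that $\cL_\ZZ(F)$ has motivic integrals. There is no transcendental entire $f\in\ZZ[[t]][[x]]$ such that $\cL_\ZZ(f)$ has motivic integrals.
\end{itemize}
\end{thm}

By (iii), the lack of uniformity in (i) cannot be avoided. Nor can the finiteness of the residue field: over a complete discretely valued field with infinite residue field, (b) fails for every transcendental entire function (Theorem~\ref{thm:neg}). By (ii), the obvious candidates, such as $\prod_{j\geq0}(1-\pi_K^jx)$, are never admissible.

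Three questions are not settled here. We do not decide whether order exactly $1$ occurs. Our structures are $b$-minimal, but they contain an infinite discrete set, so they are not $P$-minimal or Hensel minimal; we do not decide whether some other entire function achieves that. Finally, we prove nothing about rationality over $\FF_q((t))$ in small characteristic.

\section{Entire functions in one variable}\label{sec:entire}

In this section $K\in\cA\cup\cB$, and we write $t$ for $\pi_K$. For $A=\Ko$ or $A=\ZZ[[t]]$, put
\[
\cG(A):=y+ty^2A\langle y\rangle .
\]
This set is $t$-adically complete and closed under composition. By Hensel's Lemma, each element of $\cG(\Ko)$ defines an isometric bijection of $\Ko$ fixing $0$.

\begin{lem}\label{lem:lin}
Let $g\in\cG(A)$ and $a\geq1$. Each of the equations
\[
h(y)=g\big(t^{-a}h(t^ay)\big),\qquad h(y)=t^{-a}h\big(t^ag(y)\big)
\]
has a unique solution $h\in\cG(A)$.
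\end{lem}

\begin{proof}
The map $h\mapsto h^\flat:=t^{-a}h(t^ay)$ preserves $\cG(A)$, and turns a congruence modulo $t^j$ into one modulo $t^{j+a}$. Composition with $g$, on either side, preserves congruences. So $h\mapsto g\circ h^\flat$ and $h\mapsto h^\flat\circ g$ are contractions of $\cG(A)$.
\end{proof}

\begin{defn}\label{def:abs}
Let $a\geq 1$ and $U:=\Ko\setminus t^a\Ko$. An entire series $P$ over $K$ is \emph{absorbing of level $a$} if
\begin{itemize}
\item[(P1)] $P(t^ay)\in\cG(\Ko)$,
\item[(P2)] $P(1)=1$ and $P'(1)=t$,
\item[(P3)] the iterates $P^{\circ n}(z)$ tend to $1$ for each $z\in U$.
\end{itemize}
By Lemma~\ref{lem:lin}, applied to $g(y)=P(t^ay)$, there is a unique $E_P\in\cG(\Ko)$ with
\begin{equation}\label{eq:poincare}
E_P(t^{-a}x)=P(E_P(x)).
\end{equation}
We call $E_P$ the \emph{Poincar\'e function} of $P$.
\end{defn}

\begin{prop}\label{prop:infty}
Let $P$ be absorbing of level $a$. Then $E=E_P$ is entire and transcendental. There are a ball $B\ni1$, an analytic bijection $\theta:B\to\Ko$ with $\theta(1)=0$, and a set $V=t^{-an_0}U$ with $n_0\geq0$, such that $E(V)\subset B$ and
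\begin{equation}\label{eq:infty}
E(t^{-an}x)=\theta^{-1}\big(t^n\,\theta(E(x))\big)\qquad(x\in V,\ n\geq0).
\end{equation}
The set $\{x\in V:E(x)=1\}$ is finite and nonempty.
\end{prop}

\begin{proof}
Substituting an element of $K\langle x\rangle$ into an entire series gives an element of $K\langle x\rangle$. So $E(t^{-an}x)=P^{\circ n}(E(x))$ lies in $K\langle x\rangle$ for all $n$, and $E$ is entire.

The Taylor coefficients of $P$ at $1$ are bounded. By (P2), for $b$ large,
\[
g(y):=t^{-b-1}\big(P(1+t^by)-1\big)\in\cG(\Ko).
\]
Lemma~\ref{lem:lin} gives $\kappa\in\cG(\Ko)$ with $\kappa(tg(y))=t\kappa(y)$. Put $B:=1+t^b\Ko$ and $\theta(z):=\kappa((z-1)/t^b)$. Then $P(B)\subset B$, and $\theta(P(z))=t\,\theta(z)$ on $B$.

The open sets $\{z\in U:P^{\circ n}(z)\in B\}$ increase with $n$, and they cover the compact set $U$ by (P3). Hence $P^{\circ n_0}(U)\subset B$ for some $n_0$. Since $E$ permutes $U$, equation (\ref{eq:poincare}) gives $E(V)\subset B$, and then (\ref{eq:infty}).

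There is $u\in U$ with $E(u)=1$, and then $E(t^{-an}u)=1$ for all $n\geq0$. As $E(0)=0$, the function $E$ is not a polynomial. The nonzero entire function $E-1$ has finitely many zeros in the bounded set $V$, and $t^{-an_0}u$ is one of them.
\end{proof}

We need two families of absorbing maps. The first consists of polynomials of nearly minimal degree.

\begin{prop}\label{prop:poly}
For each $a\geq1$ there is an absorbing polynomial $P$ of level $a$ and of degree less than $3q^a$. The order of $E_P$ is at most $1+\log 3/(a\log q)$.
\end{prop}

\begin{proof}
Choose a set $R$ of representatives for $\Ko/t^a\Ko$ containing $0$ and $1$. Put
\[
\Lambda(z):=\prod_{r\in R\setminus\{0\}}(1-z/r),\qquad c:=t^{-a}+3\Lambda'(0),
\]
\[
P(z):=1+(cz-1)\Lambda(z)^3+tz^2(z-1).
\]
Since $\ord r<a$ for $r\neq0$, we have $\Lambda(t^ay)\equiv1$ and $ct^a\equiv1$ modulo $t$. Hence $P(t^ay)\equiv y$ modulo $t\Ko[y]$. Also $P(0)=0$ and $P'(0)=t^{-a}$, so (P1) holds. Condition (P2) holds because $\Lambda(1)=0$.

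Let $z\in U$, and let $r\in R$ represent $z$. As $r'$ runs over $R\setminus\{r\}$, the differences $r'-z$ run over the nonzero classes modulo $t^a$. So their product has the same order as the product of the nonzero elements of $R$. It follows that $\ord\Lambda(z)=\ord(z-r)-\ord z$. Using $\ord(z-r)\geq a$, we get
\[
\ord\big((cz-1)\Lambda(z)^3\big)=3\ord(z-r)-2\ord z-a\geq2\big(\ord(z-r)-\ord z\big)\geq 2 .
\]
Thus $P(U)\subset1+t\Ko$. If $z\in1+t\Ko$, then $\ord(z-r)\geq\ord(z-1)$, and the same estimate gives $\ord(P(z)-1)\geq\ord(z-1)+1$. This proves (P3).

The degree of $P$ is $d=3q^a-2$. By (\ref{eq:poincare}) there is a constant $C$ with $L_{E_P}(n+a)\leq dL_{E_P}(n)+C$ for $n\geq 0$. So $L_{E_P}(an)=O(d^n)$, which bounds the order.
\end{proof}

The second is a single map which works for all local fields.

\begin{prop}\label{prop:univ}
There is an entire series $P$ over $\ZZ((t))$ such that $P_K$ is absorbing of level $1$ for every $K\in\cA\cup\cB$. There is an entire series $E\in\ZZ[[t]][[x]]$ such that $E_K$ is the Poincar\'e function of $P_K$ for every such $K$.
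\end{prop}

\begin{proof}
For $j\geq1$ put $m_j:=(j+1)!$, and define recursively
\[
S_j:=7j+1+\sum_{1\leq i<j}(j-i)k_im_i,\qquad k_j:=S_j+1 .
\]
The product $H(z):=\prod_{j\geq1}\big(1-(t^jz)^{m_j}\big)^{k_j}$ is an entire series over $\ZZ[[t]]$, and $H(1)$ is a unit. Put
\[
Q(z):=(z/t-1)(1-z^2)^3+tH(1)^{-1}z^2(z-1),\qquad P:=1+HQ .
\]
We have $H(ty)\equiv1$ and $Q(ty)\equiv y-1$ modulo $ty^2\ZZ[[t]]\langle y\rangle$. So $P(ty)\in\cG(\ZZ[[t]])$. Also $P(1)=1$ and $P'(1)=t$.

We check (P3) in a field $K$, by following $z\in K$ with $\ord z\leq0$.

\emph{Case 1: $z$ is a unit.} Then $H(z)$ is a unit. If $z^2\equiv1$ modulo $t$, then $P(z)\in1+t\Ko$. Otherwise $\ord P(z)=-1$. If $\ord(z-1)=j\geq1$, then
\[
\ord(P(z)-1)\geq\min(3j-1,\,j+1)=j+1 .
\]
So the points of $1+t\Ko$ converge to $1$.

\emph{Case 2: $\ord z=-j$ with $j\geq1$.} Then $\ord Q(z)=-7j-1$. The $i$-th factor of $H(z)$ has order $-(j-i)k_im_i$ for $i<j$, and is a unit for $i>j$. Hence
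\[
\ord(P(z)-1)=-S_j+k_j\ord\big(1-(t^jz)^{m_j}\big).
\]
If $(t^jz)^{m_j}\equiv1$ modulo $t$, then $P(z)\in1+t\Ko$. Otherwise $\ord P(z)=-S_j<-j$.

So, along the orbit of a unit, the order decreases strictly until the orbit enters $1+t\Ko$. For $j\geq q$ the number $q-1$ divides $m_j$, and the first alternative of Case 2 holds. Every such orbit therefore enters $1+t\Ko$, and (P3) follows.

Finally, Lemma~\ref{lem:lin} gives $E\in\cG(\ZZ[[t]])$ with $E(x)=P(E(tx))$. As in Proposition~\ref{prop:infty}, applied over $\QQ((t))$, this equation shows that $E$ is entire. By uniqueness, $E_K$ is the Poincar\'e function of $P_K$.
\end{proof}

The number $n_0$ of Proposition~\ref{prop:infty} depends on $K$ in this construction. If poles are allowed, all the data can be made uniform.

\begin{ex}\label{ex:mero}
Let
\[
P(z):=1+\frac{t(1-z)^2\big((1-2t)z-t\big)}{(t+z^2)^2}+tz^2(z-1).
\]
Direct substitution shows that $P(ty)$ and $t^{-2}(P(1+ty)-1)$ lie in $\cG(\ZZ[[t]])$. In each $K$, the map $P$ sends the units into $1+t\Ko$. Lemma~\ref{lem:lin} gives $F,\kappa\in\cG(\ZZ[[t]])$ with $F(x/t)=P(F(x))$, and with $\theta\circ P=t\theta$ on $1+t\Ko$ for $\theta(z):=\kappa((z-1)/t)$. The functional equation continues $F$ to a meromorphic function on the affine line, over $\QQ((t))$ and over each $K$. For every unit $u$ of $K$ and every $n\geq0$,
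\begin{equation}\label{eq:mero}
F(t^{-n-1}u)=\theta^{-1}\big(t^n\,\theta(P(F(u)))\big).
\end{equation}
So $F$ has no poles in $K$. It is not rational, since it is not constant and takes the value $1$ infinitely often.
\end{ex}

We end with the lower bound. Let $f\neq0$ be entire over a complete discretely valued field $K$. Let $\nu_f(n)$ be the largest index $i$ attaining the maximum which defines $L_f(n)$. Then
\begin{equation}\label{eq:nu}
L_f(n+1)\geq L_f(n)+\nu_f(n),
\end{equation}
and $\nu_f(n)\to\infty$ if $f$ is transcendental. The growth of $f$ on $K$ itself is measured by
\[
M_f(n):=\max\{-\ord f(x): x\in K,\ \ord x\geq-n,\ f(x)\neq0\}.
\]
The series $t^{L_f(n)}f(t^{-n}y)$ reduces to a nonzero polynomial of degree $\nu_f(n)$. Therefore
\begin{equation}\label{eq:ML}
M_f(n)=L_f(n)\quad\text{if }\ \sharp\Kt>\nu_f(n).
\end{equation}

\begin{prop}\label{prop:lower}
Let $f$ be a transcendental entire function over a local field $K$. If $M_f(n)\leq C(n+1)$ for some $C\geq0$ and all $n\geq0$, then $\liminf_n L_f(n)/q^n>0$.
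\end{prop}

\begin{proof}
By Weierstrass Preparation, $t^{L_f(n)}f(t^{-n}y)$ is a unit of $\Ko\langle y\rangle$ times a monic polynomial $w\in\Ko[y]$ of degree $\nu_f(n)$. Let $\zeta$ be a root of $w$ in an algebraic closure, and let $\tau\geq0$ be real. The set $\{y\in\Ko:\ord(y-\zeta)>\tau\}$ has measure at most $q^{-\lfloor\tau\rfloor-1}$. Hence the mean of $\ord(y-\zeta)$ on $\Ko$ is at most $1/(q-1)$. So some $y\in\Ko$ has $\ord w(y)\leq\nu_f(n)/(q-1)$, and
\[
M_f(n)\geq L_f(n)-\nu_f(n)/(q-1).
\]
With (\ref{eq:nu}) this gives $L_f(n+1)\geq qL_f(n)-(q-1)C(n+1)$. For $L^*(n):=L_f(n)-C(n+2)$ we obtain
\[
L^*(n+1)\geq qL^*(n)+(q-2)C\geq qL^*(n).
\]
Since $L_f(n)/n\to\infty$, some $L^*(n)$ is positive, and the result follows.
\end{proof}

\section{Languages with a cross section and quantifier elimination}\label{sec:qe}

We use the setting of \cite[\S4]{CLR}. Let $A$ be a Noetherian ring, complete and separated for an ideal. Let $\cL$ be the strictly convergent $A$-analytic language. Its main sort is $\Val$, and its auxiliary sorts are the residue rings $\Res_m$ and the value group $\Ord$, which carries the Presburger language. Let $\cT$ be the theory $\cT_{T(A)}$ of \cite{CLR}, together with axioms saying that $\Ord$ is a $\ZZ$-group and that the constant $t_0$ has order $1$. Its models are Henselian of characteristic zero, $\Res_m$ is the valuation ring modulo $t_0^m$, and $\ord p$ is bounded by a constant $n_p$ for each prime $p$. We agree that $\ord0=0$ in formulas.

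The language $\cL_K$ is the case $A=\Ko$, and $\cL_\ZZ$ is the case $A=\ZZ[[t]]$. In both cases we identify $t$ with $t_0$.

\begin{defn}[{\cite[\S6]{CLR}}]\label{def:cell}
A definable set $Z\subset S\times\Val$ is a \emph{cell} if a definable bijection of the form $(y,z)\mapsto(y,\rho(y,z),z)$, with $\rho$ taking values in a product of auxiliary sorts, maps $Z$ onto a set
\[
\{(y,\rho,z):(y,\rho)\in C,\ z=c(y,\rho)\}
\]
(a $0$-cell), or onto a set
\[
\{(y,\rho,z):(y,\rho)\in C,\ \ord(z-c(y,\rho))=\alpha(y,\rho),\ \ac_k(z-c(y,\rho))=\xi(y,\rho)\}
\]
(a $1$-cell). Here the base $C$, the center $c$, and $\alpha$ and $\xi$ are definable, and the values of $\xi$ are units. A map from $Z$ to auxiliary sorts is \emph{prepared} if it factors definably through $C$.
\end{defn}

The language $\cL^*$ of \cite{CLR} adds symbols which select roots. Each new symbol returns either $0$ or a root of a nonzero polynomial of bounded degree, and this polynomial is determined by the $\Val$-arguments of the symbol. We shall use the following two results.

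\begin{thm}[{\cite[Theorems 4.2 and 6.4]{CLR}}]\label{thm:CLR}\leavevmode
\begin{itemize}
\item[(i)] Modulo $\cT$, every $\cL$-formula in $\Val$-variables $x$, $\Res$-variables $\xi$ and $\Ord$-variables $\gamma$ is a finite disjunction of formulas
\begin{equation}\label{eq:form}
\psi(\ac_\ell\, g(x),\xi)\wedge\vartheta(\ord g(x),\gamma),
\end{equation}
where $g$ is a tuple of $\cL$-terms, $\psi$ is a formula of the residue rings, and $\vartheta$ is a Presburger formula.
\item[(ii)] Every $\cL$-definable $X\subset S\times\Val$ has a finite partition into cells, whose centers are $\cL^*$-terms, and on which a given definable map to the auxiliary sorts is prepared.
\end{itemize}
\end{thm}

Let $\cL_{\cs}$ be $\cL$ with a symbol $\cs:\Ord\to\Val$. Let $\cT_{\cs}$ be $\cT$ with axioms saying that $\cs$ is a homomorphism to the multiplicative group, that $\cs(1)=t_0$, and that $\ord\cs(\gamma)=\gamma$ and $\ac_m\cs(\gamma)=1$ for all $\gamma$ and $m$. In a local field, $\cs(n)=\pi_K^n$.

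Put $\lambda(x):=\cs(\ord x)$. A \emph{$\lambda$-term} is built from $\Val$-variables, the field operations, the analytic symbols and $\lambda$. Call a formula $\varphi(x,\eta)$, with $x$ in $\Val$ and $\eta$ auxiliary, \emph{reduced} if it is $\cT_{\cs}$-equivalent to $\chi(\tau(x),\eta)$ for an $\cL$-formula $\chi$ and a tuple $\tau$ of $\lambda$-terms. Reduced formulas are closed under Boolean operations and auxiliary quantifiers.

\begin{lem}\label{lem:unnest}
If $\varphi(x,\eta)$ is reduced, there is an $\cL$-formula $\chi(x,w,\gamma,\eta)$ such that $\varphi(x,\eta)$ is equivalent to $\exists\gamma\,\chi(x,\cs(\gamma),\gamma,\eta)$, and such that the tuple $\gamma$ is unique when it exists.
\end{lem}

\begin{proof}
List the subterms $\lambda(\tau_1),\dots,\lambda(\tau_r)$, the inner ones first. Replace $\lambda(\tau_j)$ by a variable $w_j$. This turns $\tau_j$ into an $\cL$-term $\tau_j'(x,w_1,\dots,w_{j-1})$. Now add the conditions $\gamma_j=\ord\tau_j'$.
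\end{proof}

Write $B_k(\gamma)$ for the ball $\{z:\ord z=\gamma,\ \ac_kz=1\}$. It contains $\cs(\gamma)$.

\begin{lem}\label{lem:exc}
Let $\chi(x,z,\eta)$ be an $\cL$-formula, with $z$ one $\Val$-variable. There are $k$ and $\cL$-definable functions $\delta_1(x),\dots,\delta_N(x)$, with values in $\Ord$, such that for all $x$, $\eta$ and $\gamma\notin\{\delta_1(x),\dots,\delta_N(x)\}$, the truth value of $\chi(x,\cdot,\eta)$ is constant on $B_k(\gamma)$.
\end{lem}

\begin{proof}
Decompose the set defined by $\chi$ into cells with respect to $z$. Let $k$ bound the depths of the angular components which occur. By induction on terms, an $\cL^*$-term takes boundedly many values when its $\Val$-variables are fixed and its auxiliary variables vary. So, for fixed $x$, the centers take at most $N$ values, with $N$ independent of $x$.

Suppose that $\gamma$ is not the order of one of these values, and that some $z\in B_k(\gamma)$ satisfies $\chi(x,z,\eta)$. Then $z$ lies in a $1$-cell, with a center $c$ such that $\ord(z-c)\leq\gamma$. The ball of this cell through $z$ therefore contains $B_k(\gamma)$. Hence there are at most $N$ values of $\gamma$ for which constancy fails for some $\eta$. They form an $\cL$-definable set, which we enumerate in increasing order, completing the list by zeros.
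\end{proof}

\begin{prop}\label{prop:subst}
If $\chi(x,w_1,\dots,w_r,\eta)$ is an $\cL$-formula, then the formula $\chi(x,\cs(\gamma_1),\dots,\cs(\gamma_r),\eta)$ is reduced.
\end{prop}

\begin{proof}
We use induction on $r$, for all $\chi$ at once. The case $r=0$ is trivial. Write $w=(w',w_r)$ and $\gamma=(\gamma',\gamma_r)$. Apply Lemma~\ref{lem:exc} to the variable $w_r$, obtaining $k$ and functions $\delta_i(x,w')$.

If $\gamma_r$ differs from all the $\delta_i(x,\cs(\gamma'))$, our formula is equivalent to
\[
\exists z\in B_k(\gamma_r)\ \ \chi(x,\cs(\gamma'),z,\eta).
\]
This formula and the case condition are both reduced, by induction.

It remains to treat the case $\gamma_r=\delta_i(x,\cs(\gamma'))$, for a fixed $i$. This condition is reduced by induction. By Theorem~\ref{thm:CLR}(i), it is a finite disjunction of formulas
\[
\psi_j(\ac_\ell\, g(x))\wedge\vartheta_j(\ord g(x),\gamma',\gamma_r),
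\]
with $g$ a tuple of $\lambda$-terms. When the $j$-th disjunct holds, $\gamma_r$ is the only solution of $\vartheta_j(\ord g(x),\gamma',\cdot)$. Presburger functions are piecewise linear. So, in the present case, one of finitely many relations
\[
n\gamma_r=a\cdot\gamma'+b\cdot\ord g(x)+c
\]
holds, where $n\geq1$, and $a$, $b$ and $c$ have integer entries.

Fix one such relation. Choose an integer $m$ exceeding $\ord n$ in all models. If $u\neq0$ and $\ord u\geq m$, then $(1+u)^n\neq1$. Hence $\cs(\gamma_r)$ is the unique $z$ with
\[
\ac_mz=1\qquad\text{and}\qquad z^n=\cs(\gamma')^a\,\lambda(g(x))^b\,t_0^c .
\]
Our formula is then equivalent to the existence of such a $z$ satisfying $\chi(x,\cs(\gamma'),z,\eta)$. This is an $\cL$-formula in $x$, $\lambda(g(x))$, $\cs(\gamma')$ and $\eta$. Treat $\lambda(g(x))$ as a tuple of new $\Val$-variables, apply the induction hypothesis, and substitute back.
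\end{proof}

\begin{thm}[Quantifier elimination]\label{thm:qe}
Every $\cL_{\cs}$-formula is reduced. Hence, modulo $\cT_{\cs}$, it is a finite disjunction of formulas (\ref{eq:form}) with $g$ a tuple of $\lambda$-terms.
\end{thm}

\begin{proof}
Every formula is built from $\cL$-formulas and formulas $z=\cs(\gamma)$, and these are reduced. It remains to treat a $\Val$-quantifier. Let $\varphi(x,z,\eta)$ be reduced. By Lemma~\ref{lem:unnest}, the formula $\exists z\,\varphi$ is equivalent to
\[
\exists\gamma\ (\exists z\,\chi)(x,\cs(\gamma),\gamma,\eta)
\]
for an $\cL$-formula $\chi$. This is reduced by Proposition~\ref{prop:subst}. The last assertion follows from Theorem~\ref{thm:CLR}(i).
\end{proof}

\section{Cell decomposition}\label{sec:cd}

\begin{thm}[Cell decomposition]\label{thm:cd}
Let $X\subset S\times\Val$ be $\cL_{\cs}$-definable, and let $f$ be an $\cL_{\cs}$-definable map from $X$ to a product of auxiliary sorts. Modulo $\cT_{\cs}$, the set $X$ has a finite partition into cells on which $f$ is prepared, and whose centers are terms of $\cL^*\cup\{\cs\}$.
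\end{thm}

\begin{proof}
By Theorem~\ref{thm:qe} and Lemma~\ref{lem:unnest}, the graph $\rho=f(y,z)$ is defined by a formula $\exists\gamma\,\chi(y,z,\cs(\gamma),\gamma,\rho)$, where $\chi$ is an $\cL$-formula and $\gamma$ is unique. So $(y,z)\mapsto(y,\gamma,\rho,z)$ is a definable bijection from $X$ onto the set defined by $\chi(y,z,\cs(\gamma),\gamma,\rho)$.

Apply Theorem~\ref{thm:CLR}(ii) to the set defined by $\chi(y,z,w,\gamma,\rho)$, with $z$ as the last variable. Then substitute $w=\cs(\gamma)$ in the bases and the centers. This gives a partition of $X$ into cells, with $\gamma$ and $\rho$ among the auxiliary coordinates of the bases. In particular $f$ is prepared.
\end{proof}

The graph of a definable function to $\Val$ contains only $0$-cells. So every such function is given piecewise by terms after parameterization, as in \cite[Theorem 6.5]{CLR}.

\begin{thm}\label{thm:same}
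Let $K\in\cA$, let $P$ be absorbing, and put $E=E_P$. The languages $\cL_K(E)$ and $\cL_K\cup\{\cs\}$ have the same definable sets in $K$.
\end{thm}

\begin{proof}
Use the notation of Proposition~\ref{prop:infty}. The map $\theta$ is $\cL_K$-definable, and so is the restriction of $E$ to the disc $t^{-an_0}\Ko$. Every point outside this disc is $t^{-an}x$ for a unique $n\geq1$ and $x\in V$. The integer $n$ is a Presburger function of the order of the point. Since $t^{-an}=\cs(-an)$ and $t^n=\cs(n)$, formula (\ref{eq:infty}) defines $E$ in $\cL_K\cup\{\cs\}$.

Conversely, choose $x_0\in V$ with $E(x_0)=1$. Choose $m$ so large that $x_0$ is the only solution of $E(x)=1$ with its order and its $\ac_m$. By (\ref{eq:infty}), for $x\in V$ and $n\geq0$ we have $E(t^{-an}x)=1$ if and only if $E(x)=1$. Therefore
\[
\{x:E(x)=1,\ \ac_mx=\ac_mx_0,\ \ord x\in\ord x_0-a\NN\}=x_0t^{-a\NN}.
\]
So $t^{-a\NN}$ is $\cL_K(E)$-definable, hence so are $t^\ZZ$ and $\cs$.
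\end{proof}

In particular, all the functions $E_P$ can be added to $\cL_K$ at the same time.

\begin{cor}
For $K$ and $E$ as above, the $\cL_K(E)$-theory of $K$ is $b$-minimal in the sense of \cite{CLo}.
\end{cor}

\begin{proof}
There are three conditions, each to hold in all models. The first asks that a definable subset of $\Val$ be partitioned into points and balls by a definable map to auxiliary sorts. This follows from Theorem~\ref{thm:cd}.

The second asks that no definable map from an auxiliary set cover a ball. For each formula this is a first order statement. It holds in $K$ because the auxiliary sorts are countable.

The third asks that a definable function $h$ of one $\Val$-variable be injective or constant on each fiber of some definable map to auxiliary sorts. Apply Theorem~\ref{thm:qe} and Lemma~\ref{lem:unnest} to the graph of $h$. On each fiber of the resulting map $\gamma$, the function $h$ is defined by a fixed $\cL_K$-formula, with extra parameters $\cs(\gamma)$ and $\gamma$. Now use the $b$-minimality of the analytic theory \cite{CL}, which holds uniformly in parameters by compactness.
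\end{proof}

\section{Applications to analytic integrals}\label{sec:int}

\begin{thm}\label{thm:int}\leavevmode
\begin{itemize}
\item[(i)] Let $K\in\cA$. For the language $\cL_K\cup\{\cs\}$, the definable subsets of $\ZZ^n$ are Presburger sets, and every integral (\ref{eq:int}) is rational in $q^{-s}$.
\item[(ii)] The language $\cL_\ZZ\cup\{\cs\}$ has motivic integrals.
\end{itemize}
\end{thm}

\begin{proof}
In case (ii), every ultraproduct of fields of $\cA\cup\cB$ which has residue characteristic zero is a model of $\cT_{\cs}$. So any finite number of the decompositions below are valid for all $K$ of large enough residue characteristic.

Consider, more generally, the integral of $q^{-\alpha-s\beta}$ over a definable set $Y\subset\Val^n\times R$. Here $R$ is a product of auxiliary sorts, with the counting measure, and $\alpha,\beta$ are two of its $\Ord$-coordinates. The integral (\ref{eq:int}) has this form: take for $Y$ the graph of $(\ord f_2,\ord f_1)$ over $\{x\in W:f_1f_2\neq0\}$. The sets involved are Borel by Theorem~\ref{thm:qe}.

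Apply Theorem~\ref{thm:cd} to $Y$, with respect to the last $\Val$-variable. The $0$-cells have measure zero. A $1$-cell with base $C$, order $\alpha_C$ and angular component of depth $k$ contributes the integral of $q^{-(\alpha+\alpha_C+k)-s\beta}$ over $C$. After adding $\alpha+\alpha_C+k$ as a coordinate, this is an integral of the same form in $n-1$ variables.

After $n$ steps only auxiliary variables remain. By Theorem~\ref{thm:qe}, a definable set in these variables is a finite disjoint union of products $D'\times D''$. Here $D'$ lies in the residue rings and is defined using the angular components of closed $\lambda$-terms, and $D''$ is a Presburger set with the orders of these terms as parameters. In case (i) these orders are integers, which proves the first assertion.

In case (ii) they are integers independent of $K$, for large residue characteristic. Indeed, in a model of residue characteristic zero, evaluation at $1/N$ gives an embedding of
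\[
\ZZ[[t]]\langle x\rangle/(Nx-1)=\ZZ[1/N][[t]]
\]
into the valuation ring. Analytic structures preserve composition \cite[Proposition 2.8]{CLR}. So these embeddings extend to an embedding of the valued field $\bigcup_N\ZZ[1/N]((t))$, which respects the analytic symbols and $\lambda$. Each closed $\lambda$-term can thus be evaluated in this field. Replacing its occurrences of $\lambda$ by the appropriate powers of $t$, we may also assume that $D'$ is $\cL_\ZZ$-definable.

In both cases $a_K(s)$ is now a finite sum of expressions
\[
\sharp D'(K)\cdot\sum_{\gamma\in D''}q^{-\alpha(\gamma)-s\beta(\gamma)},
\]
with $D''$ a fixed Presburger set. Discard the terms for which $D'(K)$ is empty for all the fields under consideration. For the others, $\beta\geq0$ on $D''$ and the sum converges at $s=0$.

A Presburger set is a finite disjoint union of sets $v+\NN v_1+\dots+\NN v_r$, with $v_1,\dots,v_r$ linearly independent \cite{ES}. For such a subset of $D''$ we must have $\alpha(v_i)>0$ and $\beta(v_i)\geq0$. Its contribution to the sum is
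\[
q^{-\alpha(v)-s\beta(v)}\prod_i\big(1-q^{-\alpha(v_i)-s\beta(v_i)}\big)^{-1}.
\]
This proves (i). For (ii), we may assume that $D'\subset\Res_k^m$. Then $\sharp D'(K)$ is $q^{km}$ times the measure of the preimage of $D'$ in $(\Ko)^m$. By \cite[Theorem 7.2(i)]{CLR}, this measure is $\Count_{\Kt}$ of an element of $\cM$, for large residue characteristic.
\end{proof}

The limits of the method all come from one definable set. For an entire $f$, the function $M_f$ of Section~\ref{sec:entire} is definable from $f$ and nondecreasing. Put
\[
G_f:=\{M_f(n):n\geq0\},\qquad W_f:=\{x\in\Ko\setminus\{0\}:\ord x\in G_f\}.
\]
Over a local field, with $T=q^{-s}$,
\begin{equation}\label{eq:gap}
\int_{W_f}|x|^s|dx|=(1-q^{-1})\sum_{m\in G_f,\ m\geq0}q^{-m}T^m .
\end{equation}

\begin{thm}\label{thm:neg}
Let $f$ be a transcendental entire series.
\begin{itemize}
\item[(i)] If $f$ is defined over a local field and $\liminf_nL_f(n)/q^n=0$, then (\ref{eq:gap}) is not rational in $T$. This applies to every $f$ of order less than $1$.
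\item[(ii)] If $f$ is defined over a complete discretely valued field with infinite residue field, then $G_f$ is not a Presburger set.
\item[(iii)] If $f\in\ZZ[[t]][[x]]$, there is no $X\in\cM$ such that the integral (\ref{eq:gap}) for $f_K$ equals $\Count_{\Kt}(X)$ for all $K=\QQ_p$ with $p$ large.
\end{itemize}
\end{thm}

\begin{proof}
Let $\sum c_mT^m$ be the quotient of a Laurent polynomial of degree at most $D$ by a polynomial of degree at most $D$ with nonzero constant term. Then:
\begin{equation}\label{eq:rec}
\text{if } m>D\text{ and }c_{m-1}=\dots=c_{m-D}=0,\text{ then }c_m=0 .
\end{equation}

(i) By Proposition~\ref{prop:lower}, the differences $M_f(n+1)-M_f(n)$ are unbounded. So $G_f$ is infinite, and has arbitrarily long gaps arbitrarily far out. This contradicts (\ref{eq:rec}) for every $D$.

(ii) By (\ref{eq:ML}) we have $M_f=L_f$. By (\ref{eq:nu}), the set $G_f$ is again infinite with arbitrarily long gaps.

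(iii) Suppose that $X$ exists. Then (\ref{eq:rec}) holds with one $D$ for all large $p$. Compute $L_f$ and $\nu_f$ over $\QQ((t))$, and choose $n\geq 0$ with $L_f(n)\geq0$ and $\nu_f(n)>D$. Specializing $t$ to $\pi_K$ can only increase the order of a coefficient of $f$. It preserves this order unless $p$ divides the leading integer of that coefficient. So, for large $p$, the series $f_K$ has the same values of $L$ and $\nu$ as $f$ at $n$ and $n+1$, and $p>\nu_f(n+1)\geq\nu_f(n)$. By (\ref{eq:ML}), the numbers $L_f(n)$ and $L_f(n+1)$ are then consecutive elements of $G_{f_K}$. By (\ref{eq:nu}) they differ by more than $D$. This contradicts (\ref{eq:rec}) for $m=L_f(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K\in\cA$ and let $P$ be absorbing. The function $E_P$ is entire and transcendental by Proposition~\ref{prop:infty}. It is admissible by Theorems~\ref{thm:same}, \ref{thm:cd} and~\ref{thm:int}(i).

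Part (i) now follows from Proposition~\ref{prop:univ}. In part (ii), the infimum is at most $1$ by Proposition~\ref{prop:poly}, and at least $1$ by Theorem~\ref{thm:neg}(i).

For part (iii), take the function $F$ of Example~\ref{ex:mero}. On $\Ko$ it is given by a symbol of $\cL_\ZZ$, and outside $\Ko$ by (\ref{eq:mero}). So a single formula of $\cL_\ZZ\cup\{\cs\}$ defines it in all $K\in\cA\cup\cB$, and Theorem~\ref{thm:int}(ii) applies. The last assertion is Theorem~\ref{thm:neg}(iii).
\end{proof}

\end{document}
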